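\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introcor}[intro]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\bc}{\bar{\mathcal{C}}}
\newcommand{\bR}{\bar{R}}
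\newcommand{\bE}{\bar{E}}
\newcommand{\lra}{\longrightarrow}

\title{Obstruction theory for unbounded complexes in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the extensions of artinian local rings, with kernel in the socle, along which Lowen's obstruction theory for lifting complexes remains valid in unbounded derived categories. For Grothendieck categories with enough flat objects, these are exactly the small homomorphisms of Avramov. Along every other such extension we construct a complex whose obstruction vanishes but which has no lift. This answers a question of Lowen.
\end{abstract}

\maketitle

\section{Introduction}

Flat deformations of abelian categories were introduced by Lowen and Van den Bergh \cite{LV}. In \cite{Lo}, Lowen showed that the lifts of a complex to such a deformation are controlled by an obstruction class in an $\Ext^2$-group and by an affine structure over an $\Ext^1$-group. Her main theorem concerns bounded complexes of finite coflat dimension and, when there are enough injectives, all bounded below complexes \cite[Theorems B and 6.3]{Lo}. The unbounded case is left open in \cite[Remark 6.6]{Lo}. She points out there that a lift of a K-injective complex need not be K-injective, and asks whether a K-injective lift can always be found. We will see that the answer depends on the base rings, and that it is decided by a classical condition from local algebra.

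We work in the usual setting of infinitesimal deformation theory, which is that of \cite{Lo} with $R_0$ a field. Thus $(\bR,\m,k)$ is a commutative artinian local ring, $J\subset\m$ is a nonzero ideal with $\m J=0$, and $R=\bR/J$. Let $\bc$ be a flat $\bR$-linear Grothendieck category, and let $\ccc\supset\ccc_0$ be the subcategories of objects annihilated by $J$ and by $\m$. We study lifts along the functor
\[
\RHom_{\bR}(R,-):D(\bc)\lra D(\ccc)
\]
between the \emph{unbounded} derived categories. For $C\in D(\ccc)$, put $C_0=\RHom_R(k,C)$. Lowen's construction provides a class
\[
o(C)\in J\otimes_k\Ext^2_{\ccc_0}(C_0,C_0)
\]
which vanishes if $C$ lifts, and any two lifts differ by a class in $J\otimes_k\Ext^1_{\ccc_0}(C_0,C_0)$; see \S\ref{lifts}.

Following Avramov \cite{Av1}, the map $\bR\to R$ is called \emph{small} if
\[
\Tor^{\bR}(k,k)\lra\Tor^R(k,k)
\]
is injective. (Schlessinger's use of this word is different, and will not occur here.) We say that $\bc$ has \emph{enough flat objects} if each object is a quotient of an $\bR$-flat one. This holds for the usual categories of modules and of sheaves; see \S\ref{flat}.

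\begin{intro}\label{A}
Suppose that $\bR\to R$ is small and that $\bc$ has enough flat objects. Let $C\in D(\ccc)$ be arbitrary.
\begin{enumerate}
\item The complex $C$ lifts to $D(\bc)$ if and only if $o(C)=0$.
\item In that case the difference classes make the set of isomorphism classes of lifts affine over $J\otimes_k\Ext^1_{\ccc_0}(C_0,C_0)$.
\end{enumerate}
\end{intro}

The condition on the ring map cannot be weakened, even if one asks only for (1), or only for a single category.

\begin{intro}\label{B}
Suppose that $\bR\to R$ is not small.
\begin{enumerate}
\item For every nonzero flat $\bc$ there is a $C\in D(\ccc)$ for which one of the two conclusions of Theorem \ref{A} fails.
\item There are a category $\bc$ of modules over a flat $\bR$-linear category and a $C\in D(\ccc)$ such that $o(C)=0$ but $C$ does not lift to $D(\bc)$.
\end{enumerate}
\end{intro}

So Lowen's question, for complexes with vanishing obstruction, has a positive answer for all categories with enough flat objects if and only if $\bR\to R$ is small. An explicit negative instance is the complex
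\[
\cdots\lra\Z/p^3\xrightarrow{\;p^2\;}\Z/p^3\xrightarrow{\;p^2\;}\Z/p^3\lra\cdots,
\]
which has vanishing obstruction and no lift to $D(\Z/p^4)$ (Example \ref{example}).

Both cases occur for Gorenstein rings, where $J$ must be the socle. If the embedding dimension is at least two, then $\bR\to R$ is a Golod homomorphism by Levin and Avramov \cite{LA}, hence small \cite[3.5]{Av1}. If it is one, the periodic resolutions of $k$ show that the map on $\Tor_2$ is zero. This gives the following.

\begin{introcor}
Let $\bR$ be Gorenstein and let $\bc\neq0$ have enough flat objects. The conclusions of Theorem \ref{A} hold for all $C\in D(\ccc)$ if and only if $\dim_k\m/\m^2\geq2$.
\end{introcor}

For instance, no boundedness is needed along $k[x,y]/(x^2,y^2)\to k[x,y]/(x,y)^2$. Corollary \ref{tensor} is a version of Theorem \ref{A} for $R\otimes^L_{\bR}-$ and module categories. We do not know whether Theorem \ref{A} holds for flat categories without enough flat objects, and we do not treat bases $R_0$ other than fields.

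Our method is to ask whether K-injectivity of a complex of injectives can be tested modulo $J$. In \S\ref{pos} we show that it can when $\bR\to R$ is small, by a nilpotence argument in the singularity category of $\bR$ in the spirit of Kelly's ghost lemma \cite{Ke}. In \S\ref{neg} we show that it cannot otherwise. The complex used there is a twisted form of the resolution of $k$, modelled on constructions of Tate \cite{Ta} and Eisenbud \cite{Ei}. In \S\ref{rigid} we place this complex in a diagram which leaves no freedom to change its lift.

\medskip

Other obstruction theories for complexes, under boundedness or perfectness assumptions, are due to Lieblich \cite{Li}, Huybrechts and Thomas \cite{HT}, and Lieblich and Olsson \cite{LO}. Lowen's theory was extended to morphisms with a fixed lift of the codomain in \cite{BLOR}. The closest work on the unbounded case is that of Barkan \cite{Ba}. For a square zero extension of ring spectra, he embeds the modules over the extension in the category of modules equipped with a null-homotopy of the obstruction. He identifies the image as the ``$\beta$-torsion'' objects, defined by an orthogonality condition, and deduces the full obstruction theory in the connective case. His theorem describes which null-homotopies have to be discarded. The questions answered here are for which extensions any lifts are lost, and for which all lifts of a complex can be lost. To our knowledge neither had been settled. Descent of K-injectivity along faithfully flat maps, as opposed to nilpotent quotients, was proved by Shaul \cite{Sh}.

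\section{Notations and preliminaries on unbounded complexes}

Unadorned $\otimes$ and $\Hom$ are taken over $\bR$. We write $\omega$ for the injective hull of $k$ over $\bR$ and put $M^\vee=\Hom(M,\omega)$. Hom complexes are formed with products, and tensor products of complexes with sums. Lower indices are homological.

\subsection{Flat categories}\label{flat}
Let $\bc$ be an $\bR$-linear Grothendieck category. An object $Y$ is \emph{flat} if $-\otimes Y$ is exact on finitely generated modules, and hence on all modules. The category is \emph{flat} if $\Hom(-,I)$ is exact on finitely generated modules for each injective object $I$ \cite{LV}.

If $Y$ is flat and $I$ is injective, then $\Hom_{\bc}(Y,I)$ is an injective $\bR$-module, by adjunction and Baer's criterion. It follows that a category with enough flat objects is flat. Examples are the modules over a flat $\bR$-algebra or a small flat $\bR$-linear category, the modules over a sheaf of flat $\bR$-algebras on a space, and the quasi-coherent sheaves on a quasi-compact semi-separated scheme flat over $\bR$ \cite[Lemma A.1]{EP}.

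From now on $\bc$ is flat. For a complex $E$ in $\bc$, let $E_R=\Hom(R,E)$ and $E_k=\Hom(k,E)$, regarded as complexes in $\ccc$ and $\ccc_0$. These functors are right adjoint to exact inclusions, so they preserve injective objects and K-injective complexes. For injectives $I,I'$ and finitely generated $M$ we have
\begin{equation}\label{X}
\Hom_{\bc}(\Hom(M,I),I')\cong M\otimes\Hom_{\bc}(I,I'),
\end{equation}
since both sides are right exact in $M$ and agree on $\bR$. The left side is even exact, so $\Hom_{\bc}(I,I')$ is flat, hence free, over $\bR$. Its reduction modulo $\m$ is $\Hom_{\ccc_0}(I_k,I'_k)$.

Consequently, a complex of injectives $N$ is contractible if $N_k$ is. Indeed, if $s$ lifts a contraction, then $ds+sd$ is congruent to $1$ modulo $\m$ and so is an automorphism. The same argument applies to a complex $N$ of projective modules over an $\bR$-algebra, with $N/\m N$ in place of $N_k$.

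\subsection{Homotopy lifts and derived lifts}\label{lifts}
As in \cite{Lo}, a lift of an object along a functor includes an isomorphism between that object and the image of the lift. A \emph{homotopy lift} of a complex $E$ of injectives in $\ccc$ is a lift along $(-)_R:K(\Inj\,\bc)\to K(\Inj\,\ccc)$. We will use the following result, in which no boundedness is assumed.

\begin{theorem}[{\cite[Theorems 3.8 and 5.7, Propositions 4.3 and 5.5]{Lo}}]\label{lowen}
There is a class $o(E)\in J\otimes_kH^2\Hom_{\ccc_0}(E_k,E_k)$ which vanishes if and only if $E$ has a homotopy lift. In that case there is a complex of injectives $(\bE,d)$ with $\bE_R\cong E$ as complexes. For any such $\bE$, the rule $[\beta]\mapsto(\bE,d+\beta)$ is a bijection from $J\otimes_kH^1\Hom_{\ccc_0}(E_k,E_k)$ to the set of isomorphism classes of homotopy lifts. Here $J\otimes_k\Hom_{\ccc_0}(E_k,E_k)$ is identified with $J\Hom_{\bc}(\bE,\bE)$.
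\end{theorem}

Every complex in a Grothendieck category is quasi-isomorphic to a K-injective complex of injectives \cite[Tag 079P]{St}. Represent $C\in D(\ccc)$ by such a complex $E$, and put $o(C)=o(E)$. Then $H^i\Hom_{\ccc_0}(E_k,E_k)=\Ext^i_{\ccc_0}(C_0,C_0)$, and the groupoid of lifts of $C$ to $D(\bc)$ is equivalent to the groupoid of \emph{K-injective} homotopy lifts of $E$. This defines the difference classes. It also shows:
\begin{quote}
\emph{Both conclusions of Theorem \ref{A} hold for $C$ if and only if every homotopy lift of $E$ is K-injective.}
\end{quote}

\subsection{Resolutions of the residue field}
Let $F$ and $G$ be the acyclic closures of $k$ over $\bR$ and over $R$, with augmentations $\varepsilon$. They are DG algebras with divided powers $y^{(j)}$, in which elements of odd degree have square zero. By the theorem of Gulliksen and Schoeller they are the minimal free resolutions of $k$ \cite[\S6.3]{Av2}. Fix a chain map $\varphi:F/JF\to G$ lifting the identity of $k$. Then $\bR\to R$ is small precisely when $\varphi\otimes k$ is injective.

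By a \emph{derivation} of $F$ we mean an $\bR$-linear graded derivation $\theta$ of negative degree which commutes with $d$ in the graded sense and satisfies $\theta(y^{(j)})=\theta(y)y^{(j-1)}$. The classes of derivations generate the algebra $\Ext_{\bR}(k,k)$ \cite[Theorem 10.2.1]{Av2}. Since $F$ is minimal, this implies:
\begin{equation}\label{gen}
\text{if $n>0$ and $e\in F_n\setminus\m F_n$, some product $\theta_1\cdots\theta_q(e)$ is a unit of $F_0$.}
\end{equation}

\begin{lemma}\label{test}
A complex $X$ of free $R$-modules is K-projective if $G\otimes X\to k\otimes X$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $N$ be the cone of a semi-free resolution $X'\to X$. Then $G\otimes N$ is acyclic. The map $G\otimes N\to k\otimes N$ is a quasi-isomorphism, because this is so for $X'$ and for $X$. Hence $k\otimes N$ is acyclic, and $N$ is contractible.
\end{proof}

\section{Lifting along small ring maps}\label{pos}

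Throughout this section $\bR\to R$ is small. By \S\ref{lifts}, Theorem \ref{A} is a consequence of the next statement. We reduce it to the case of $\bR$-modules, which is treated in \S\ref{modules}.

\subsection{Categories with enough flat objects}

\begin{theorem}\label{reflect}
Suppose that $\bc$ has enough flat objects. A complex of injectives $\bE$ in $\bc$ is K-injective as soon as $\bE_R$ is K-injective in $\ccc$.
\end{theorem}

\begin{proof}
Let $N$ be the cone of a quasi-isomorphism from $\bE$ to a K-injective complex of injectives. Then $N$ is an acyclic complex of injectives, and $N_R$ and $N_k$ are K-injective in $\ccc$ and $\ccc_0$. We must show that $N$ is contractible, and for this it suffices that $N_k$ be acyclic.

Let $Y$ be a flat object and put $W=\Hom_{\bc}(Y,N)$, a complex of injective $\bR$-modules. For an acyclic complex $Q$ of $R$-modules, the complex
\[
\Hom_R(Q,W_R)=\Hom_{\ccc}(Q\otimes Y,N_R)
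\]
is acyclic. So $W_R$ is K-injective over $R$.

We claim that $W$ is acyclic. A cocycle of degree $p$ is a map $Y\to Z^p(N)$. Pull back the epimorphism $N^{p-1}\to Z^p(N)$ along this map, and cover the result by a flat object $Y_1$. The kernel of $Y_1\to Y$ is flat and maps to $Z^{p-1}(N)$, so we can repeat the construction. This extends the cocycle to a chain map $A\to N$, where
\[
A=(\cdots\to Y_2\to Y_1\to Y\to0)
\]
is spliced from short exact sequences of flat objects. The quotients $(\m^i/\m^{i+1})\otimes A$ of the $\m$-adic filtration of $A$ are acyclic complexes in $\ccc_0$. Since $N_k$ is K-injective, $\Hom_{\bc}(-,N)$ takes them to acyclic complexes. Since $N$ has injective terms, $\Hom_{\bc}(A,N)$ is then acyclic too. Thus $A\to N$ is null-homotopic, and the given cocycle is a coboundary.

By Proposition \ref{key} below, $W_k=\Hom_{\bc}(Y,N_k)$ is acyclic. Taking for $Y$ a flat object which maps onto $Z^p(N_k)$, we find $H^p(N_k)=0$.
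\end{proof}

\subsection{Acyclic complexes of injective modules}\label{modules}

\begin{proposition}\label{key}
Let $W$ be an acyclic complex of injective $\bR$-modules such that $W_R$ is K-injective over $R$. Then $W_k$ is acyclic.
\end{proposition}

\begin{proof}
For a complex $M$ of $\bR$-modules put $h(M)=H^*\Hom(M,W)$. The functor $h$ takes short exact sequences to long exact sequences, and sums to products. It vanishes on
\begin{enumerate}
\item[(a)] bounded above complexes of free $\bR$-modules, since $W$ is acyclic;
\item[(b)] acyclic complexes of $R$-modules, since $W_R$ is K-injective.
\end{enumerate}
We have to prove that $h(k)=0$.

\emph{Step 1: the map $h(k)\to h(F/JF)$ is injective.}
Put $T=F/\m F$. Both $T$ and $G\otimes k$ have zero differential, and $\varphi\otimes k$ is injective. So there is a chain map $x:G\to T$ such that $x\varphi$ is the projection $F/JF\to T$. The natural surjection $\cone(\m F\to F)\to T$ has the contractible kernel $\cone(1_{\m F})$. Form the pullback
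\[
\tilde P=G\times_T\cone(\m F\to F).
\]
The projection $\tilde P\to G$ is surjective with contractible kernel. Hence it is a quasi-isomorphism, and $h(G)\to h(\tilde P)$ is bijective.

The map $F\to\tilde P$ given by $y\mapsto(\varphi(y+JF),y)$ is injective. It is a quasi-isomorphism, because its composite with $\tilde P\to G$ is one. Put $P=\tilde P/JF$. Then $F/JF\to P$ is a quasi-isomorphism as well. Now $J$ annihilates both $G$ and $\m F$, so $P$ is a complex of $R$-modules. By (b), $h(P)\cong h(F/JF)$ and $h(k)\cong h(G)$. Finally, $\tilde P\to G$ factors through $P$, so $h(G)\to h(P)$ is injective. This completes Step 1.

\emph{Step 2: a nilpotent class of morphisms.}
Let $\mathcal S$ be the singularity category of $\bR$, that is, the quotient of $D^b(\mathsf{mod}\,\bR)$ by the perfect complexes \cite{Bu}. The functor $h$ vanishes on bounded acyclic complexes and on bounded complexes of free modules, so it is defined on $\mathcal S$.

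A morphism from a perfect complex to $k$ factors through the subcomplex $F_{<p}$ for $p\gg0$. Therefore a morphism $\rho:k[i]\to k$ in $\mathcal S$ is represented, for all $p\gg0$, by a chain map $(F[i])_{\geq p}\to F_{\geq p}$ between brutal truncations. Its reduction modulo $\m$ gives the maps $\Tor^{\bR}_n(\rho,k)$, which are well defined for $n\gg0$. Call $\rho$ and its shifts \emph{negligible} if these maps vanish for $n\gg0$. In that case the chain map has entries in $\m$ once $p$ is large. If $\m^\ell=0$, it follows that a composite of $\ell$ negligible morphisms is zero.

\emph{Step 3: conclusion.}
Suppose that $0\neq v\in h(k)$. By Step 1, $v$ has nonzero image in $h(F/JF)$. By (a), the connecting maps give compatible isomorphisms
\[
h(F/JF)\cong h(JF[1]),\qquad h(F_{<s}/JF_{<s})\cong h(JF_{<s}[1]).
\]
The complex $JF$ has zero differential and $h$ takes sums to products. So $v$ has nonzero image in $h(F_{<s}/JF_{<s})$ for some $s$. In $\mathcal S$, the object $F_{<s}/JF_{<s}\cong JF_{<s}[1]$ is a finite sum of shifts of $k$. Hence there is a morphism $\rho:k[i]\to k$ which factors through $F_{<s}/JF_{<s}\to k$ and satisfies $h(\rho)v\neq0$.

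The composite
\[
\Tor_n^{\bR}(F_{<s}/JF_{<s},k)\lra\Tor^{\bR}_n(k,k)\lra\Tor^R_n(k,k)
\]
factors through $\Tor_n^R(F_{<s}/JF_{<s},k)$, which vanishes for $n\geq s$. The second arrow is injective, so $\rho$ is negligible. We can now apply the same argument to $h(\rho)v$. After $\ell$ repetitions we obtain a nonzero composite of $\ell$ negligible morphisms, contrary to Step 2.
\end{proof}

\subsection{Lifting along the tensor product}

\begin{corollary}\label{tensor}
Let $\bar A$ be a flat $\bR$-algebra, and put $A=R\otimes\bar A$ and $A_0=k\otimes\bar A$. For $C\in D(A)$ let $C_0=k\otimes^L_RC$. There is a class in $J\otimes_k\Ext^2_{A_0}(C_0,C_0)$ which vanishes exactly when $C$ lifts along $R\otimes^L_{\bR}-:D(\bar A)\to D(A)$. If it vanishes, the isomorphism classes of lifts are affine over $J\otimes_k\Ext^1_{A_0}(C_0,C_0)$.
\end{corollary}

\begin{proof}
The projective $\bar A$-modules form a flat linear deformation of the projective $A$-modules, so \cite[Theorem 5.2]{Lo} gives the statement for their homotopy categories. It remains to see that a complex of projectives is K-projective if its reduction modulo $J$ is. Let $N$ be the cone of a semi-free resolution of such a complex. Then $N$ is acyclic with $\bR$-free terms. Moreover $N/JN$ is K-projective over $A$, hence K-flat over $R$. So $W=N^\vee$ satisfies the hypotheses of Proposition \ref{key}, and $N/\m N$ is acyclic. Being K-projective over $A_0$, it is contractible, and then so is $N$.
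\end{proof}

\section{Homotopy lifts which are not derived lifts}\label{neg}

For the rest of the paper, $\bR\to R$ is not small. In view of \S\ref{lifts}, the following proves Theorem \ref{B}(1).

\begin{theorem}\label{nonreflect}
Every nonzero flat $\bc$ contains a complex of injectives $\bE$ which is not K-injective, although $\bE_R$ is K-injective in $\ccc$.
\end{theorem}

\begin{proof}
Let $X$ be the complex of Proposition \ref{twist} below, let $I\neq0$ be injective, and put $\bE=\Hom(X,I)$. Its terms are products of copies of $I$. For an acyclic complex $A$ in $\ccc$, the complex
\[
\Hom_{\ccc}(A,\bE_R)=\Hom_R(X/JX,\Hom_{\ccc}(A,I_R))
\]
is acyclic, since $X/JX$ is K-projective. So $\bE_R$ is K-injective.

Next let $Q=\cone(F\to k)$. The complex $Q^\vee$ is acyclic with finitely generated terms, so $A=\Hom(Q^\vee,I)$ is acyclic in $\bc$. By \eqref{X},
\[
\Hom_{\bc}(A,\bE)\cong\Hom(X,Q^\vee\otimes\End(I)).
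\]
As $\End(I)$ is a nonzero free module, this complex has $\Hom(X,Q^\vee)=(Q\otimes X)^\vee$ as a direct summand. The latter is not acyclic, so $\bE$ is not K-injective.
\end{proof}

\subsection{Twisting the resolution of the residue field}

\begin{proposition}\label{twist}
There is a complex $X$ of free $\bR$-modules, with differential taking values in $\m X$, such that
\begin{enumerate}
\item $X/JX$ is K-projective over $R$;
\item $F\otimes X\to k\otimes X$ is not a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $e\in F_n$ and $c\in G\otimes F$ as in Proposition \ref{cycle} below, and put $z=de\in\m F$. Let $\tau$ be a central variable of degree $-n$, and define
\[
X=F[\tau]=\bigoplus_{j\geq0}F\tau^j,\qquad D=d+z\tau.
\]
We have $D^2=0$ because $z$ is a cycle of odd degree.

(1) The complex $G\otimes X$ is $(G\otimes F)[\tau]$ with differential $D=d+(1\otimes z)\tau$. The element $w=1\otimes e-c$ lies in $\m(G\otimes F)$ and satisfies $dw=1\otimes z$. Write $w=\sum t_iy_i$ with $t_i\in\m$ and $y_i$ of degree $n$. The addition formula for divided powers shows that $w^{(j)}\in\m^j(G\otimes F)$. Therefore
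\[
u=\sum_{j\geq0}w^{(j)}\tau^j
\]
is a \emph{finite} sum. It is congruent to $1$ modulo $\m$, hence invertible, and $du=(1\otimes z)\tau u$. Multiplication by $u$ is thus an isomorphism
\[
(G\otimes X,D)\lra((G\otimes F)[\tau],d)
\]
compatible with the maps to $k\otimes X$. On the right, the map to $k\otimes X$ is a sum of shifts of the quasi-isomorphism $G\otimes F\to k\otimes F$. Now Lemma \ref{test} applies to $X/JX$.

(2) The complex $k\otimes X$ has zero differential. Suppose that its element $1$ is the image of a cycle $a=\sum a_j\tau^j$ of $F\otimes X=(F\otimes F)[\tau]$. In the power series ring $(F\otimes F)[[\tau]]$, put
\[
\sum_jb_j\tau^j=\Big(\sum_i(1\otimes e^{(i)})\tau^i\Big)\,a.
\]
The equation $Da=0$ says that every $b_j$ is a cycle of $F\otimes F$. Since $(\varepsilon\otimes1)a=1$, the element $(\varepsilon\otimes1)b_j$ is the class of $e^{(j)}$ in $k\otimes F$, which is nonzero. So $b_j$ is not a boundary. The other augmentation $1\otimes\varepsilon$ is a quasi-isomorphism, whence $(1\otimes\varepsilon)b_j\neq0$. But $(1\otimes\varepsilon)b_j=(1\otimes\varepsilon)a_j$. Thus $a_j\neq0$ for all $j\geq0$, which is impossible for a polynomial.
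\end{proof}

\subsection{A cycle of even degree}
The failure of smallness may first be visible in an odd degree, where divided powers are not available. The next proposition gets around this. The sign $\equiv$ denotes congruence modulo $\m$.

\begin{proposition}\label{cycle}
There are an even integer $n>0$, an element $e\in F_n$ and a cycle $c\in(G\otimes F)_n$ such that $c\equiv1\otimes e$ and $e^{(j)}\not\equiv0$ for all $j\geq0$.
\end{proposition}

\begin{proof}
In this proof $P$ denotes a minimal complex of finitely generated free $R$-modules in homological degrees $\geq0$. All boundaries of $P\otimes F$ are then $\equiv0$. For $a\in(P\otimes F)_n$ let $a_p$ be its component in $P_p\otimes F_{n-p}$. A \emph{witness of length $r\geq1$} consists of such a $P$, concentrated in degrees $0,\dots,r-1$, and a cycle $a\not\equiv0$ of $P\otimes F$ of degree at least $r$. We note the following.
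\begin{quote}
($\dagger$) If $a\not\equiv0$ is a cycle of degree $n>0$ in some $P\otimes F$ and $a_n\equiv0$, then there is a witness of length $n$.
\end{quote}
Indeed, $a_n\in P_n\otimes dF_1$, so after subtracting a boundary we have $a\in P_{<n}\otimes F$.

\emph{Step 1: a shortest witness.}
Both augmentations of $G\otimes G$ are quasi-isomorphisms. So, under the identification $H(G\otimes F)\cong k\otimes F$, the kernel of the map $H(G\otimes F)\to G\otimes k$ induced by $1\otimes\varepsilon$ is the kernel of $\varphi\otimes k$. This kernel is nonzero. A cycle $a$ of degree $n$ representing a nonzero element of it has $n>0$, $a\not\equiv0$ and $a_n\equiv0$. By ($\dagger$), witnesses exist.

Fix $P$ belonging to a witness of minimal length $r$. For $p\geq1$ the quotient complex $P_{\geq p}$ is a shift of a shorter complex, so minimality gives:
\begin{quote}
($\ast$) For $p\geq1$, every cycle of $P_{\geq p}\otimes F$ of degree at least $r$ is $\equiv0$.
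\end{quote}
In particular, a cycle $a$ of $P\otimes F$ of degree at least $r$ has $a_p\equiv0$ for all $p\geq1$. We can therefore fix a linear map $\lambda:P_0\to R$ such that
\[
\kappa(a)=(\lambda\otimes1)(a_0)\bmod\m\ \in F/\m F
\]
is nonzero for some such cycle. Choose such an $a$ of minimal degree $n\geq r$, and let $e\in F_n$ represent $\kappa(a)$.

\emph{Step 2: some derivation $\theta$ satisfies $\theta(e)=1$.}
Take $\theta_1,\dots,\theta_q$ as in \eqref{gen}, and suppose that $q\geq2$. Then $(1\otimes\theta_q)a$ is a cycle of degree $n'$ with $0<n'<n$, and $\kappa$ is nonzero on it. The choice of $n$ forces $n'<r$. All components of this cycle with $p\geq1$ are $\equiv0$, so ($\dagger$) yields a witness of length $n'$. This is a contradiction. Hence $q=1$, and we rescale $\theta_1$.

If $n$ is even, the relation $\theta(e^{(j)})=e^{(j-1)}$ shows that $e^{(j)}\not\equiv0$ for all $j$, and we pass to Step 5.

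\emph{Step 3: the top component.}
Lift $P$ to a graded free $\bR$-module $\tilde P$, and lift its differential to a map $\tilde d$. Then $\tilde d$ has entries in $\m$ and $\tilde d^2$ has entries in $J$. On $\tilde P\otimes F$, let $\partial$ be induced by the differential of $F$, with the sign making $\partial\tilde d+\tilde d\partial=0$. For a cycle $y$ of $P\otimes F$ of degree $N\geq r$, lift $y_{r-1}$ to $\tilde y_{r-1}\in\tilde P_{r-1}\otimes F$ and put
\[
b(y)=\partial\tilde y_{r-1}\in J(\tilde P_{r-1}\otimes F_{N-r}).
\]
This does not depend on the lift, since $\m J=0$. We claim:
\begin{enumerate}
\item[(i)] if $b(y)=0$, then $\kappa(y)=0$;
\item[(ii)] if $N>r$, every element $b$ of $J(\tilde P_{r-1}\otimes F_{N-r})$ is of the form $b(y)$.
\end{enumerate}
In (i), $\tilde y_{r-1}$ is a $\partial$-cycle of positive $F$-degree, hence a $\partial$-boundary. So $y$ is homologous to a cycle of $P_{<r-1}\otimes F$, which is $\equiv0$ by the minimality of $r$.

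For (ii), we have $\partial b=0$, so we can choose $\tilde y_{r-1}$ with $\partial\tilde y_{r-1}=b$. Suppose that $p\geq1$ and that we have found $\tilde y_{r-1},\dots,\tilde y_p$ with $\partial\tilde y_i=-\tilde d\tilde y_{i+1}$ for $p\leq i<r-1$. Their sum gives a cycle of $P_{\geq p}\otimes F$, so they are all $\equiv0$ by ($\ast$). Now $\partial\tilde d\tilde y_p$ equals $-\tilde db$ if $p=r-1$, and equals $\tilde d^2\tilde y_{p+1}$ otherwise. In both cases it vanishes, because $\m J=0$. As $\tilde d\tilde y_p$ has positive $F$-degree, we can solve $\partial\tilde y_{p-1}=-\tilde d\tilde y_p$. Continuing down to $\tilde y_0$ proves (ii).

\emph{Step 4: doubling an odd degree.}
Suppose that $n$ is odd. By (ii) there is a cycle $a'$ of degree $2n$ with $b(a')=b(a)e$, the product being taken in the factor $F$. The derivation $\theta$ vanishes on $F_{n-r}$ for degree reasons. Hence
\[
b((1\otimes\theta)a')=\pm(1\otimes\theta)(b(a)e)=\pm b(a).
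\]
Let $e'\in F_{2n}$ represent $\kappa(a')$. By (i), $\theta(e')\equiv\pm e$, so $\theta^2(e')$ is a unit. The element $\theta(e')$ has odd degree and thus square zero, which gives
\[
\theta^2(e'^{(j)})=\theta^2(e')\,e'^{(j-1)}.
\]
It follows that $e'^{(j)}\not\equiv0$ for all $j$. We replace $(n,a,e)$ by $(2n,a',e')$.

\emph{Step 5: passage to $G$.}
Since $P$ is minimal, $\lambda:P_0\to G_0$ extends to a chain map $\psi:P\to G$. Put $c=(\psi\otimes1)a$. As $a_p\equiv0$ for $p\geq1$, we have $c\equiv1\otimes e$.
\end{proof}

\section{Complexes with vanishing obstruction and no lift}\label{rigid}

The complex $\bE_R$ of Theorem \ref{nonreflect} might have other homotopy lifts which are K-injective. Here we exclude this by passing to a category of diagrams, and so prove Theorem \ref{B}(2).

\subsection{The general construction}
Let $X$ be as in Proposition \ref{twist} and put $\bE=X^\vee$. By the proof of Theorem \ref{nonreflect}, $\bE_R$ is K-injective over $R$ while $\bE$ is not K-injective over $\bR$. The complex $\bE_k$ has zero differential. Choose a homogeneous $k$-basis $(v_\sigma)_{\sigma\in\Sigma}$ of it, with $v_\sigma$ of cohomological degree $p_\sigma$. Choose also generators $t_1,\dots,t_q$ of $\m$, and put
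\[
\Lambda=\bR[x_1,\dots,x_q]/(x_1^2-t_1,\dots,x_q^2-t_q).
\]
This ring is free over $\bR$. It is local with residue field $k$, and its maximal ideal $\n$ satisfies $\m\subset\n^2$.

Let $\bc$ be the category of diagrams $M=(M_*,(M_\sigma\to M_*)_{\sigma\in\Sigma})$, in which $M_*$ is an $\bR$-module, each $M_\sigma$ is a $\Lambda$-module, and the maps are $\bR$-linear. It is the category of modules over a small $\bR$-linear category whose hom-modules are $\bR$, $\Lambda$ or $0$. In particular it has enough flat objects.

\begin{theorem}
For this category $\bc$ there is a $C\in D(\ccc)$ with $o(C)=0$ which does not lift to $D(\bc)$.
\end{theorem}

\begin{proof}
The exact functors $M\mapsto M_*$ and $M\mapsto M_\sigma$ have right adjoints $\iota_*$ and $\iota_\sigma$. The diagram $\iota_*(N)$ consists of the maps $\Hom(\Lambda,N)\to N$ given by evaluation at $1$, while $\iota_\sigma(N)$ has $N$ at $\sigma$ and zero elsewhere. These right adjoints preserve injectives and K-injective complexes. So does $M\mapsto M_*$, since it has the exact left adjoint $N\mapsto(N,(0\to N))$. The same remarks apply over $R$.

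Let $U$ be an injective resolution of $k$ over $\Lambda$. By flatness it is also an injective resolution over $\bR$. Hence the chain map $k[-p_\sigma]\to\bE$ given by $1\mapsto v_\sigma$ extends to an $\bR$-linear chain map $U[-p_\sigma]\to\bE$. Let
\[
g_\sigma:U[-p_\sigma]\lra\Hom(\Lambda,\bE)
\]
be its $\Lambda$-linear adjoint. The mapping path construction factors $g_\sigma$ as a homotopy equivalence $U[-p_\sigma]\to B_\sigma$, followed by a degreewise split epimorphism $B_\sigma\to\Hom(\Lambda,\bE)$ with kernel $K_\sigma=\cone(g_\sigma)[-1]$. Evaluation at $1$ now gives a complex $B=(\bE,(B_\sigma\to\bE))$ in $\bc$, together with an exact sequence
\[
0\lra\prod_\sigma\iota_\sigma(K_\sigma)\lra B\lra\iota_*(\bE)\lra0.
\]
The outer complexes have injective terms. So the sequence splits degreewise, and $B$ has injective terms too. The complex $U_R$ is a bounded below complex of injectives, and $\bE_R$ is K-injective. Therefore each $(K_\sigma)_R$ is K-injective over $\Lambda/J\Lambda$, and $B_R$ is K-injective in $\ccc$. Put $C=B_R$. It has the homotopy lift $B$, so $o(C)=0$.

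Suppose that $C$ lifts to $D(\bc)$. By Theorem \ref{lowen}, $(B,d+\beta)$ is K-injective for some cocycle $\beta=\sum j_i\otimes\beta_i$, where $j_i\in J$ and the $\beta_i:B_k\to B_k[1]$ are chain maps. By Lemma \ref{zero} below, the component of $\beta_i$ at $\sigma$ is zero on $H^{p_\sigma}((B_\sigma)_k)\cong H^0(U_k)=k$. The structure map $(B_\sigma)_k\to\bE_k$ sends a generator of this group to $v_\sigma$. So the component of $\beta_i$ at $*$ annihilates $v_\sigma$. As this holds for every $\sigma$, that component is zero. Evaluating $(B,d+\beta)$ at $*$ therefore gives $\bE$ with its original differential. Hence $\bE$ is K-injective, a contradiction.
\end{proof}

It remains to prove the lemma.

\begin{lemma}\label{zero}
Every $\Lambda$-linear chain map $\gamma:U_k\to U_k[1]$ is zero on $H^0(U_k)$.
\end{lemma}

\begin{proof}
The group $H^0(U_k)$ is generated by $1\in k\subset U^0$. The cocycle $\gamma(1)\in U^1$ is annihilated by $\n$. So its class in $H^1(U_k)=\Ext^1_{\bR}(k,k)$ lies in the image of the restriction map from $\Ext^1_\Lambda(k,k)$. This map is dual to $\m/\m^2\to\n/\n^2$, which is zero.
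\end{proof}

\subsection{An example with abelian groups}
For some extensions no diagrams are needed.

\begin{example}\label{example}
Let $\bR=\Z/p^4$, $R=\Z/p^3$ and $\bc=\Mod(\bR)$. Let $E$ be the complex with $R$ in every degree and all differentials equal to $p^2$. Write the differential as $p^2s$, where $s$ shifts the basis of $E$. Choose $t\in G_1$ with $dt=p$, and define an automorphism $u$ of the graded module $G\otimes E$ by
\[
u(g\otimes y)=g\otimes y+(-1)^{|g|}p\,tg\otimes sy.
\]
Using $p^3=0$, we get $(d\otimes1)u=uD$, where $D$ is the differential of $G\otimes E$. As $u\equiv1$ modulo $p$, the map $G\otimes E\to k\otimes E$ is a quasi-isomorphism. By Lemma \ref{test}, $E$ is K-projective. It is isomorphic to its dual $\Hom_R(E,R)$, so it is also K-injective.

The complex with $\Z/p^4$ in every degree and differentials $p^2$ is a homotopy lift, so $o(E)=0$. By Theorem \ref{lowen}, every homotopy lift is isomorphic to one with the same terms whose differentials are unit multiples of $p^2$. All of these are acyclic. If one of them were K-injective, it would be contractible, and then so would $E$. But $H^i(E)\cong\Z/p$ for all $i$. Hence $E$ has no lift to $D(\Z/p^4)$.
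\end{example}

\end{document}
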